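\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\CC}{\mathbb C}
\newcommand*{\RR}{\mathbb R}
\newcommand*{\NN}{\mathbb N}
\newcommand*{\BB}{\mathbb B}
\newcommand*{\MM}{\mathbb M}
\newcommand*{\E}{\mathcal E}
\newcommand*{\Es}{\mathfrak E}
\newcommand*{\La}{\mathfrak a}
\newcommand*{\Lg}{\mathfrak g}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Cinf}{\mathrm C^\infty}
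\newcommand*{\Ccinf}{\mathrm C_{\mathrm c}^\infty}
\newcommand*{\ii}{\mathrm i}
\newcommand*{\ee}{\mathrm e}
\newcommand*{\dd}{\,\mathrm d}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\ip}[2]{\langle#1,#2\rangle}
\newcommand*{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Nelson's theorem for filtered *-algebras and Lie groupoids]
{Nelson's theorem for filtered *-algebras\\ and Lie groupoids:\\
  ellipticity, canonical C*-hulls, and integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Every almost commutative filtered \(^*\)-algebra has a canonical
  class of integrable representations on Hilbert modules.  Any
  symmetric elliptic element detects this class, and the class has a
  \(\Cst\)-hull.  For the invariant differential operators on a source
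  simply connected Lie groupoid with compact base, the hull is the
  groupoid \(\Cst\)-algebra.  This confirms a prediction by Meyer.  In
  the groupoid case, any sum of squares that satisfies H\"ormander's
  condition also detects integrability.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Nelson~\cite{Nelson} has shown that a representation of a Lie algebra
by skew-symmetric operators integrates to a unitary representation of
the simply connected Lie group once the Laplacian is essentially
self-adjoint.  His criterion does not mention the group.  So it makes
sense for many other \(^*\)-algebras, and one may ask whether it
selects the right representations for them as well.  We study this in
Meyer's framework of \(\Cst\)-hulls~\cite{Meyer}.  A \(\Cst\)-hull is
a \(\Cst\)-algebra whose representations on Hilbert modules correspond
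naturally to the ``integrable'' representations of a \(^*\)-algebra.
In~\cite{Meyer}, the integrable representations have to be specified
for each algebra.  We are going to derive them from a filtration.

Let \(A=\bigcup A_k\) be a filtered \(^*\)-algebra.  We call~\(A\)
\emph{almost commutative} if the elements of~\(A_0\) are algebraically
bounded and \(\gr A\) is a finite module over the subalgebra generated
by~\(A_0\) and finitely many central elements.  Examples are the
enveloping algebras of Lie algebras, Lie superalgebras and Lie
algebroids over compact manifolds, Weyl algebras, finite
\(W\)-algebras, and symplectic reflection algebras.  An element is
\emph{elliptic} if its principal symbol is invertible on the real
cosphere bundle; Definition~\ref{def:elliptic} makes this precise.  We
say that a symmetric element \emph{acts self-adjointly} in a
representation if its closure is regular and self-adjoint.

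Our first main result is the following.  Let \(P\in A\) be symmetric
and elliptic.  Call a closed representation \emph{integrable} if all
powers of~\(P\) act self-adjointly.  \emph{This class does not depend
on~\(P\), and it has a \(\Cst\)-hull~\(\Cst(A)\).}  In an integrable
representation, every elliptic matrix over~\(A\) is regular and has
the expected adjoint.  As in Nelson's theorem, a single operator is
enough: if one suitable power~\(P^N\) acts self-adjointly, then the
representation has a unique integrable extension on the same Hilbert
module.  These are Theorems \ref{the:independent},
\ref{the:extension} and~\ref{the:hull}.

Our second main result identifies the hull in the geometric case.
Let~\(G\) be a Lie groupoid, possibly non-Hausdorff, with compact base
and with connected, simply connected source fibres.  Let~\(A\) be the
\(^*\)-algebra of invariant differential operators on~\(G\).
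\emph{Then \(\Cst(A)\) is the full groupoid \(\Cst\)-algebra
\(\Cst(G)\)} (Theorem~\ref{the:groupoid}).  So a representation
of~\(A\) comes from~\(\Cst(G)\) if and only if the powers of some, and
then of any, symmetric elliptic operator act self-adjointly.  Meyer
predicted this at the end of \cite[\S5.1]{Meyer}.

Our third main result goes beyond elliptic operators.  Let
\(L=-\sum Y_j^2\) for sections~\(Y_j\) of the Lie algebroid that
satisfy H\"ormander's bracket condition.  \emph{A representation is
integrable if and only if~\(L\) acts self-adjointly and the domain is
the space of smooth vectors of~\(L\)}
(Theorem~\ref{the:Hormander}).  A counterexample shows that
self-adjointness of~\(L\) alone does not even give an integrable
extension.

\smallskip

We compare this with earlier work.  That elliptic operators behave
well in representations \emph{already known} to come from a group or
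groupoid is due to Nelson and Stinespring~\cite{NS} and to
Vassout~\cite{Vassout}, respectively.  Our main concern is the
converse.  For the Laplacian, the converse is due to
Dixmier~\cite{Dixmier} for Weyl algebras, to Nelson for Lie algebras,
and to Pierrot~\cite{Pierrot} for Lie algebras acting on Hilbert
modules.  Busche's thesis~\cite{Busche} takes up the groupoid problem
on separable Hilbert spaces and proves an integration theorem for the
tangent algebroid.  Other criteria for Lie algebras use heat
semigroups~\cite{BGJR} or Lie generating sets~\cite{JM}.  As far as we
know, the criteria by an arbitrary elliptic element and by a sum of
squares, with no estimates assumed, are new even for Lie groups.

There are two obstacles.  First, the usual proofs of elliptic
estimates need a parametrix, which is available only after the
representation has been integrated.  In an arbitrary representation we
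must rely on sums of hermitian squares, and a positive symbol need not
be such a sum.  We show in~\S\ref{sec:elliptic} that a high power of
an elliptic symbol lies in the interior of the cone of sums of
squares.  This gives elliptic estimates in \emph{all} representations.
The statement is close to Scheiderer's projective
Positivstellensatz~\cite{Scheiderer}, which suggested it.  The method
of continuity then transports self-adjointness from one elliptic
element to another in~\S\ref{sec:integrable}.

Secondly, Nelson's analytic vectors are of no use for operators with
smooth coefficients.  In~\S\ref{sec:flows} we work instead with flows
on a Sobolev scale, as Toledano Laredo~\cite{Toledano} does for
infinite-dimensional Lie algebras.  We obtain the flows by the method
of vanishing viscosity, which needs no ellipticity.  They represent
bisections of~\(G\), not arrows.  In~\S\ref{sec:groupoids} we average
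them over families of bisections, in the spirit of Androulidakis and
Skandalis~\cite{AS}.  An integration by parts and a monodromy argument
show that such an average depends only on a function on~\(G\).
Section~\ref{sec:examples} contains examples and the counterexample.
We do not treat groupoids with noncompact base, and we leave open
whether \(\Cst(A)\) can depend on the filtration.

\section{Almost commutative *-algebras and elliptic estimates}
\label{sec:elliptic}

Our \(^*\)-algebras are complex and unital.  A product of subspaces
means the linear span of the products of their elements.  An
element~\(a\) of a \(^*\)-algebra~\(R\) is \emph{bounded} if
\(C-a^*a\) is a sum of hermitian squares~\(b^*b\) for some \(C>0\).
The bounded elements form a \(^*\)-subalgebra.  If this is all
of~\(R\), then~\(R\) is called \emph{archimedean}.  In that
case~\(R\) has an enveloping \(\Cst\)-algebra~\(\Cst(R)\), which may
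be zero.  The \emph{archimedean Positivstellensatz} says that a
symmetric element of~\(R\) is a sum of hermitian squares if its image
in~\(\Cst(R)\) is positive and invertible.  For these facts, see
\cite[\S3 and Theorem~1]{Ozawa}.

A \emph{filtered \(^*\)-algebra} is an increasing union
\(A=\bigcup_{k\in\NN}A_k\) of subspaces with \(1\in A_0\),
\(A_k^*=A_k\) and \(A_kA_l\subseteq A_{k+l}\).  Let
\(S=\gr A=\bigoplus S_k\) with \(S_k=A_k/A_{k-1}\).  We write
\(\sigma(a)\in S_k\) for the \emph{symbol} of \(a\in A_k\).

\begin{definition}
  \label{def:almost_commutative}
  A filtered \(^*\)-algebra~\(A\) is \emph{almost commutative}
  if~\(A_0\) is archimedean and there are central, symmetric,
  homogeneous elements \(x_1,\dotsc,x_n\in S\) of positive degree such
  that~\(S\) is a finitely generated left module over the subalgebra
  \(A_0[x_1,\dotsc,x_n]\).
\end{definition}

\begin{example}
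  \label{exa:almost_commutative}
  The condition holds if \(A_0=\CC\) and~\(S\) is commutative and
  finitely generated.  So it holds for any filtered quantisation of a
  conical affine Poisson variety, with any involution that preserves
  the filtration.  This includes enveloping algebras of
  finite-dimensional Lie algebras, Weyl algebras and finite
  \(W\)-algebras.  For finite-dimensional Lie superalgebras, \(S\) is
  finite over the symmetric algebra of the even part.  For symplectic
  reflection algebras, \(S=\CC[V]\rtimes\Gamma\) is finite
  over~\(\CC[V]^\Gamma\); here the involution should make the elements
  of~\(\Gamma\) unitary.  Lie algebroids are treated
  in~\S\ref{sec:flows}.  Quotients and matrix algebras of almost
  commutative \(^*\)-algebras are again almost commutative.
\end{example}

Let~\(A\) be almost commutative.  Replacing the~\(x_i\) by powers, we
arrange that they have the same degree~\(w\).  Fix finitely many
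homogeneous module generators of~\(S\), and let \(c\ge1\) bound their
degrees.  Let \(\tilde x_i\in A_w\) be symmetric lifts of the~\(x_i\),
and let
\[
  h=\sum x_i^2\in S_{2w},\qquad \Delta=\sum\tilde x_i^2\in A_{2w}.
\]
Each~\(A_k\) is a finitely generated left \(A_0\)-module.  If \(j>c\),
then \(A_j=\sum\tilde x_iA_{j-w}+A_{j-1}\), where \(A_l=0\) for
\(l<0\).  By induction and by taking adjoints,
\begin{equation}
  \label{eq:factor}
  A_{j+k}=A_kA_j=A_jA_k\qquad\text{for }j\ge c,\ k\in w\NN.
\end{equation}

\subsection{Powers of elliptic symbols}

Let \(S'=\bigoplus_{l\in\NN}S_{wl}\).  The \emph{cosphere algebra} is
\(R=S'/(h-1)S'\).  Let \(\Sigma_k\subseteq S_{2k}\) be the cone of
finite sums of elements~\(s^*s\) with \(s\in S_k\).  Since the~\(x_i\)
are central, \(h\Sigma_k\subseteq\Sigma_{k+w}\).

\begin{lemma}
  \label{lem:cosphere}
  The \(^*\)-algebra~\(R\) is archimedean.  Let \(k\in w\NN\) and let
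  \(g\in S_{2k}\) be symmetric with positive, invertible image
  in~\(\Cst(R)\).  Then \(gh^N\in\Sigma_{k+Nw}\) for all large~\(N\).
\end{lemma}

\begin{proof}
  Order~\(R\) by sums of hermitian squares.  The images of~\(A_0\) and
  of the~\(x_i\) are bounded.  So~\(R\) has finitely many
  generators~\(y_j\) as a left module over its bounded elements.  Let
  \(y=1+\sum y_j^*y_j\).  For each \(a\in R\) there is \(C>0\) with
  \(a^*a\le Cy\).  In particular, \(y^2\le Cy\) for some \(C>0\).
  Together with \(2Cy\le C^2+y^2\) this gives \(y\le C\).  Hence~\(R\)
  is archimedean.

  The archimedean Positivstellensatz writes \(g=\sum s_j^*s_j\)
  in~\(R\).  The parity of~\(l\) in~\(S_{wl}\) gives a grading
  on~\(R\), and~\(g\) is even.  Taking even parts, we may assume that
  each~\(s_j\) is even or odd.  As \(h=1\) in~\(R\), we may then
  lift~\(s_j\) to a homogeneous element of~\(S'\).  Multiplying
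  the~\(s_j^*s_j\) by suitable powers of~\(h\), we find~\(N\) and
  \(g'\in\Sigma_{k+Nw}\) such that \(z=gh^N-g'\) has the form
  \((1-h)b\) with \(b\in S'\).  Since~\(z\) is homogeneous, \(h^jz\)
  is a homogeneous component of~\(b\) for each \(j\in\NN\).  So
  \(h^jz=0\), that is, \(gh^{N+j}=g'h^j\), for large~\(j\).
\end{proof}

\begin{definition}
  \label{def:elliptic}
  A symmetric element \(P\in A_m\), \(m\ge1\), is \emph{elliptic} of
  order~\(m\) if \(\sigma(P)^w\) is invertible in~\(\Cst(R)\).  An
  arbitrary \(P\in A_m\) is elliptic if \(P^*P\) and \(PP^*\) are
  elliptic of order~\(2m\).
\end{definition}

The element~\(\Delta\) is elliptic, and so are the powers of a
symmetric elliptic element.  If~\(S\) is commutative, ellipticity
means that \(\sigma(P)^w\) vanishes at no \(^*\)-character of~\(R\).
For differential operators, this is the usual notion.

We say that \(g\in S_{2k}\) is \emph{dominant} if for each
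\(s\in S_k\) there is \(C>0\) with \(Cg-s^*s\in\Sigma_k\).

\begin{proposition}
  \label{pro:dominant}
  Let \(0<k\in w\NN\) and let \(g_0,g_1\in\Sigma_k\) be invertible
  in~\(\Cst(R)\).  There is~\(N_0\) such that
  \(\bigl((1-t)g_0+tg_1\bigr)^N\) is dominant for all \(N\ge N_0\) and
  \(t\in[0,1]\).
\end{proposition}

\begin{proof}
  First we show that~\(h^l\) is dominant for large~\(l\).  Any
  \(s\in S_{wl}\) is a sum of terms \(ax^\alpha y\), where
  \(a\in A_0\), \(y\) is a module generator of some degree~\(wj\), and
  \(\abs{\alpha}=l-j\).  In the order defined by~\(\Sigma_{wl}\), the
  element~\(s^*s\) is therefore bounded by a multiple of the sum of
  the elements \(y^*yh^{l-j}\).  Choose \(C>\norm{y}^2_{\Cst(R)}\).
  Lemma~\ref{lem:cosphere} gives \((Ch^j-y^*y)h^{l-j}\in\Sigma_{wl}\)
  for large~\(l\).  There are finitely many~\(y\), so our claim
  follows.

  Let \(e=\varepsilon h^{k/w}\), with \(\varepsilon>0\) so small that
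  \(g_0-e\) and \(g_1-e\) are positive and invertible in~\(\Cst(R)\).
  By Lemma~\ref{lem:cosphere}, there is~\(N_0\) such that
  \((g-e)e^{N-1}\in\Sigma_{kN}\) for \(N\ge N_0\) and \(g=g_0,g_1\).
  Then this holds for all convex combinations~\(g\) of \(g_0\)
  and~\(g_1\).  Since~\(e\) is central,
  \[
    g^N-e^N=N(g-e)e^{N-1}
    +\sum_{i=0}^{N-2}(N-1-i)\,(g-e)\,g^ie^{N-2-i}\,(g-e).
  \]
  Here \(g^i\in\Sigma_{ki}\) because \(g^{2j}=g^jg^j\) and
  \(g^{2j+1}=g^jgg^j\).  So \(g^N-e^N\in\Sigma_{kN}\).  And~\(e^N\) is
  dominant for large~\(N\) by the first paragraph.
\end{proof}

\begin{remark}
  Conversely, if \(\sigma(P)^{2wN}\) is dominant, then it dominates a
  positive multiple of a power of~\(h\), so it is invertible
  in~\(\Cst(R)\).  Thus a symmetric~\(P\) is elliptic if and only if
  all sufficiently divisible powers of its symbol are dominant.  In
  particular, ellipticity does not depend on the choice of
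  the~\(x_i\).
\end{remark}

\subsection{Estimates in arbitrary representations}

We use the conventions of \cite[\S2]{Meyer}.  Inner products are
linear in the second variable.  A \emph{representation}~\(\pi\)
of~\(A\) on a Hilbert module~\(\E\) over a \(\Cst\)-algebra~\(D\) is a
unital action of~\(A\) by \(D\)-linear maps on a dense submodule
\(\Es\subseteq\E\), such that \(\ip{a\xi}{\eta}=\ip{\xi}{a^*\eta}\).
The seminorms~\(\norm{a\xi}\) define its \emph{graph topology}.  All
representations are assumed \emph{closed}, that is, complete in this
topology; otherwise we pass to the closure.  We write~\(\cl a\) for
the closure of the operator~\(\pi(a)\).

For each~\(k\), fix generators \(u_1=1,u_2,\dotsc,u_p\) of the left
\(A_0\)-module~\(A_k\), and let
\[
  \nabla_k\xi=(u_1\xi,\dotsc,u_p\xi)\in\Es^p,\qquad
  \ip{\xi}{\eta}_k=\ip{\nabla_k\xi}{\nabla_k\eta},\qquad
  \norm{\xi}_k=\norm{\nabla_k\xi}.
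\]
We take \(\nabla_0=1\).  Let~\(\E_k\) be the completion of~\(\Es\) in
\(\norm{\cdot}_k\).  It embeds into~\(\E\) because the~\(u_i\) are
closable, and \(\Es=\bigcap\E_k\).  The sign~\(\lesssim\) means an
inequality up to a constant that depends neither on the vector nor on
the representation.  Since~\(A_0\) is archimedean,
\(\norm{a\xi}_j\lesssim\norm{\xi}_{j+k}\) for \(a\in A_k\).

Call~\(k\) \emph{good} if \(k\in w\NN\) and \(k\ge2c\).

\begin{lemma}
  \label{lem:Garding}
  Let~\(k\) be good.
  \begin{enumerate}
  \item For \(j<k\) and \(\varepsilon>0\) there is~\(C\) with
    \(\norm{\xi}_j\le\varepsilon\norm{\xi}_k+C\norm{\xi}\) in all
    representations.
  \item If \(Q\in A_{2k}\) is symmetric with dominant symbol, then
    \(\norm{\xi}_k^2\lesssim\norm{\ip{\xi}{Q\xi}}+\norm{\xi}^2\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let \(u\in A_j\).  If \(j\le c\), then \(u^*u\in A_k\), so that
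  \(\norm{\xi}_j^2\lesssim\norm{\xi}_k\norm{\xi}\).  If \(c<j<k\),
  then \(u^*u\in A_{k+j-1}=A_kA_{j-1}\) by~\eqref{eq:factor}, so that
  \(\norm{\xi}_j^2\lesssim\norm{\xi}_k\norm{\xi}_{j-1}\).  Now~(1)
  follows by induction on~\(j\).

  In~(2), we may write \(Q=\delta\sum u_i^*u_i+\sum s_j^*s_j+b\) with
  \(\delta>0\), \(s_j\in A_k\) and \(b\in A_{2k-1}=A_kA_{k-1}\).  Hence
  \(\norm{\xi}_k^2\lesssim
  \norm{\ip{\xi}{Q\xi}}+\norm{\xi}_k\norm{\xi}_{k-1}\).  We absorb the
  last term using~(1).
\end{proof}

Call \(Q\in A_k\) \emph{coercive} of order~\(k\) if
\(\norm{\xi}_k\lesssim\norm{Q\xi}+\norm{\xi}\) in all representations.

\begin{theorem}
  \label{the:estimate}
  Let \(P_0,P_1\in A\) be symmetric and elliptic.  There are a
  good~\(k\) and a polynomial path \((Q_t)_{t\in[0,1]}\) of symmetric,
  coercive elements of order~\(k\) with \(Q_0=P_0^{n_0}\) and
  \(Q_1=P_1^{n_1}\).  The exponents \(n_0,n_1\ge1\) depend only on the
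  symbols, and~\(k\) may be taken arbitrarily large.  In particular,
  the powers of a symmetric elliptic element generate the graph
  topology in any representation.
\end{theorem}

\begin{proof}
  Let~\(P_i\) have order~\(m_i\).  The symbols of \(P_0^{2wm_1}\) and
  \(P_1^{2wm_0}\) belong to~\(\Sigma_{wm_0m_1}\) and are invertible
  in~\(\Cst(R)\).  Let
  \[
    Q_t=\bigl((1-t)P_0^{2wm_1}+tP_1^{2wm_0}\bigr)^N,\qquad
    k=2wm_0m_1N.
  \]
  For large~\(N\), the number~\(k\) is good and all~\(Q_t^2\) have
  dominant symbol by Proposition~\ref{pro:dominant}.  Apply
  Lemma~\ref{lem:Garding}.(2) to~\(Q_t^2\).
\end{proof}

\section{The canonical class of integrable representations}
\label{sec:integrable}

A symmetric element~\(a\) acts self-adjointly if and only if
\((a+\ii)\Es\) and \((a-\ii)\Es\) are dense in~\(\E\), and
then~\(\cl a\) has a continuous functional calculus; see
\cite[Chapters 9 and~10]{Lance}.  We shall often use the \emph{method
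of continuity}: if a norm-continuous path of bounded operators between
two Banach spaces consists of operators that are bounded below, then
either all or none of them are surjective.

\begin{lemma}
  \label{lem:one_operator}
  Fix a representation and a symmetric element~\(a\).
  \begin{enumerate}
  \item If \(a\Es\) is dense and \(\norm{a\xi}\ge\norm{\xi}\) for all
    \(\xi\in\Es\), then~\(a\) acts self-adjointly.
  \item If~\(a^n\) acts self-adjointly for some \(n\ge1\), then so
    does~\(a\).
  \item If \((\lambda+a)^n\) acts self-adjointly for some
    \(\lambda\in\RR\), then so does~\(a^n\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  The operator \(\cl a-\zeta\colon\dom\cl a\to\E\) is bounded below
  for the graph norm if \(\zeta\notin\RR\).  In~(1), this holds for
  \(\zeta=0\) as well, and the method of continuity applies.  In~(2),
  choose~\(\zeta\) with \(\zeta^n=\ii\).  Then
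  \((a-\zeta)\Es\supseteq(a^n-\ii)\Es\) and
  \((a-\bar\zeta)\Es\supseteq(a^n+\ii)\Es\) are dense, and we may move
  \(\zeta\) and~\(\bar\zeta\) to~\(\pm\ii\) inside their half-planes.

  If \(p,q\) are real polynomials of the same degree, then
  \(C(1+p^2)-q^2\) is nonnegative and hence a sum of squares for
  large~\(C\).  So the elements \((t\lambda+a)^n\), \(t\in[0,1]\),
  have equivalent graph norms.  The method of continuity for
  \((t\lambda+a)^n\pm\ii\) gives~(3).
\end{proof}

\begin{theorem}
  \label{the:independent}
  Let~\(A\) be almost commutative, let \(P\in A\) be symmetric and
  elliptic, and let \((\Es,\pi)\) be a representation of~\(A\) on a
  Hilbert module.  The following are equivalent:
  \begin{enumerate}
  \item all powers of~\(P\) act self-adjointly;
  \item \(P\) acts self-adjointly and
    \(\Es=\bigcap_n\dom\cl P{}^n\);
  \item all symmetric elliptic elements of~\(A\) act self-adjointly;
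  \item for any elliptic \(Q\in\MM_r(A)\), \(r\ge1\), the
    operator~\(\cl Q\) is regular with adjoint~\(\cl{Q^*}\).
  \end{enumerate}
\end{theorem}

\begin{proof}
  Assume~(1).  The self-adjoint operator~\(\cl{P^n}\) is contained in
  the symmetric operator~\(\cl P{}^n\), so they are equal.  The powers
  of~\(P\) generate the graph topology by Theorem~\ref{the:estimate}.
  This gives~(2).  If~(2) holds, then \(P-\zeta\) is bijective
  on~\(\Es\) for \(\zeta\notin\RR\).  Hence so is \(P^n\pm\ii\), which
  gives~(1).

  Assume~(1) again and let~\(P_1\) be symmetric and elliptic.
  Take~\(Q_t\) as in Theorem~\ref{the:estimate} with \(P_0=P\).  The
  operators \(Q_t\pm\ii\colon\E_k\to\E\) depend continuously on~\(t\).
  They are bounded below because~\(Q_t\) is symmetric and coercive.
  They are surjective for \(t=0\), and hence for \(t=1\).  So a power
  of~\(P_1\) acts self-adjointly.  Then so does~\(P_1\) by
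  Lemma~\ref{lem:one_operator}.  Thus~(1) implies~(3).

  Assume~(3).  The representation of~\(\MM_{2r}(A)\) on~\(\Es^{2r}\)
  satisfies~(1) for the elliptic element \(\Delta\cdot1\).  So it
  satisfies~(3).  If \(Q\in\MM_r(A)\) is elliptic, then
  \(\bigl(\begin{smallmatrix}0&Q\\Q^*&0\end{smallmatrix}\bigr)\) is
  symmetric and elliptic.  That its closure is regular and
  self-adjoint is the assertion in~(4).  Finally, (4) trivially
  implies~(1).
\end{proof}

\begin{definition}
  \label{def:integrable}
  A representation with these equivalent properties is called
  \emph{integrable}.
\end{definition}

\begin{theorem}
  \label{the:extension}
  Let~\(P\) be symmetric and elliptic.  There is \(N\ge1\), depending
  only on the symbol of~\(P\), such that any representation in
  which~\(P^N\) acts self-adjointly has a unique integrable extension
  on the same Hilbert module.  We may take \(N=1\) if~\(P\) is
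  coercive of good order and has central symbol.
\end{theorem}

\begin{proof}
  Apply Theorem~\ref{the:estimate} with \(P_0=P\), \(P_1=\Delta\), and
  let \(N=n_0\) and \(Q=Q_1\).  As in the previous proof, \(Q\) acts
  self-adjointly if~\(P^N\) does.  So it suffices to treat a
  symmetric, elliptic, coercive element~\(Q\) of good order~\(k\) with
  central symbol that acts self-adjointly.  Then \(\dom\cl Q=\E_k\).

  For \(\xi,\eta\in\E\), say that \(a\xi=\eta\) \emph{weakly} if
  \(\ip{a^*\zeta}{\xi}=\ip{\zeta}{\eta}\) for all \(\zeta\in\Es\).
  Let~\(W_j\) be the set of \(\xi\in\E\) for which~\(a\xi\) exists
  weakly for all \(a\in A_j\).  The algebra~\(A\) acts on
  \(W=\bigcap W_j\), and~\(W\) is complete in the graph topology.
  Since~\(\cl Q\) is self-adjoint, \(W_k=\E_k\).  Thus
  \(\ip{a\xi}{\eta}=\ip{\xi}{a^*\eta}\) holds for \(a\in A_k\) and
  \(\xi,\eta\in W\).  As~\(A_k\) generates~\(A\)
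  by~\eqref{eq:factor}, we get a representation on~\(W\) that
  extends~\(\pi\).  We claim that \(W=\bigcap\dom\cl Q{}^n\).  The
  inclusion~\(\subseteq\) is clear.

  Let \(j\in k\NN\), \(j>0\).  The symbol of~\(Q\) is central, so
  \([A_j,Q]\subseteq A_{j+k-1}=A_{k-1}A_j\).  Hence
  \[
    \nabla_jQ=(Q+b)\nabla_j\qquad\text{for some }b\in\MM_p(A_{k-1}).
  \]
  By Lemma~\ref{lem:Garding}.(1), \(b\) and~\(b^*\) have relative
  bound~\(0\) with respect to~\(Q\).  For large \(\lambda>0\), a
  Neumann series therefore shows that \(Q+b+\ii\lambda\) and
  \(Q+b^*-\ii\lambda\) are bijections \(\E_k^p\to\E^p\).  Let
  \(\xi\in W_j\) and assume that \(\eta=(\cl Q+\ii\lambda)\xi\) is
  in~\(W_j\).  Then~\(\nabla_j\xi\) is a weak solution of
  \((Q+b+\ii\lambda)v=\nabla_j\eta\).  This equation has a solution
  in~\(\E_k^p\).  It has at most one weak solution because
  \((Q+b^*-\ii\lambda)\Es^p\) is dense.  So \(\nabla_j\xi\in\E_k^p\),
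  and \(\xi\in W_{j+k}\) by~\eqref{eq:factor}.  By induction,
  \(\dom\cl Q{}^n\subseteq W_{nk}\).  This proves the claim.

  The representation on~\(W\) is integrable by
  Theorem~\ref{the:independent}.(2).  Any extension of~\(\pi\)
  on~\(\E\) is a restriction of it and has the same closure~\(\cl Q\).
  If it is integrable, it must have the domain~\(W\).
\end{proof}

We recall \cite[Definition~3.1]{Meyer}.  A \emph{\(\Cst\)-hull} is a
\(\Cst\)-algebra~\(B\) with bijections~\(\Psi\) from the nondegenerate
representations of~\(B\) on each Hilbert module to the integrable
representations of~\(A\) on it.  These bijections must commute with
interior tensor products by \(\Cst\)-correspondences, and an isometry
must intertwine \(\varrho_1,\varrho_2\) exactly when it intertwines
\(\Psi(\varrho_1),\Psi(\varrho_2)\).  A \(\Cst\)-hull is unique by
\cite[Proposition~3.7]{Meyer}.  The construction below is related to
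Schm\"udgen's algebras of bounded fractions~\cite{Schmudgen}.

\begin{theorem}
  \label{the:hull}
  The integrable representations of an almost commutative
  \(^*\)-algebra~\(A\) have a \(\Cst\)-hull~\(\Cst(A)\).  They satisfy
  the Strong Local--Global Principle: a representation on a Hilbert
  \(D\)-module is integrable if and only if its tensor products with
  all irreducible representations of~\(D\) are integrable.
\end{theorem}

\begin{proof}
  The last statement holds for any class defined by asking a set of
  symmetric elements to act self-adjointly
  \cite[Theorem~5.17]{Meyer}.

  Let \(P=1+\Delta\), \(a\in A\) and
  \(f\in\mathrm C_{\mathrm c}([1,\infty))\).  In an integrable
  representation~\(\pi\), the operator \(f(\cl P)\) maps~\(\E\)
  into~\(\Es\).  By Theorem~\ref{the:estimate}, \(\pi(a)f(\cl P)\) is
  bounded, with a bound independent of~\(\pi\).  If \(\xi\in\Es\) and
  \(\eta=f(\cl P)^*a^*\xi\), then
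  \(\norm{\eta}^2=\norm{\ip{\xi}{af(\cl P)\eta}}
  \lesssim\norm{\xi}\norm{\eta}\).  So \(\pi(a)f(\cl P)\) is
  adjointable.  Represent the free non-unital \(^*\)-algebra on
  symbols \([a,f]\) by \([a,f]\mapsto\pi(a)f(\cl P)\).  Let~\(B\) be
  its Hausdorff completion for the supremum of the resulting
  seminorms over all integrable~\(\pi\).  Then each integrable~\(\pi\)
  gives a nondegenerate representation~\(\varrho_\pi\) of~\(B\).  An
  identity holds in~\(B\) if it holds in all~\(\varrho_\pi\).

  Thus \(f\mapsto[1,f]\) extends to a \(^*\)-homomorphism
  \(\iota\colon\mathrm C_0([1,\infty))\to B\).  It is nondegenerate
  because \([a,f]=\iota(t^{-1})[Pa,f]\) and
  \([a,f]^*=\iota(g)[a,f]^*\) if \(g=1\) on the support of~\(f\).
  Let~\(\varrho\) be a nondegenerate representation of~\(B\)
  on~\(\E\).  The vectors \(\varrho([a,f])\xi\) span a dense
  submodule.  Let \(b\in A\) act on it by
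  \[
    b\cdot\varrho([a,f])\xi=\varrho([ba,f])\xi.
  \]
  The identity \([a',f']^*[ba,f]=[b^*a',f']^*[a,f]\) shows that this
  is well defined and compatible with the involution.  Let
  \(\Psi(\varrho)\) be the closure of this representation.  We have
  \(P\varrho(\iota(f))\xi=\varrho(\iota(tf))\xi\).  So all
  \(P^n\pm\ii\) have dense range, and \(\varrho\circ\iota\) is the
  functional calculus of~\(\cl P\).  Hence \(\Psi(\varrho)\) is
  integrable and \(\varrho_{\Psi(\varrho)}=\varrho\).  Conversely,
  \(\Psi(\varrho_\pi)\) is a restriction of~\(\pi\).  Its domain
  contains all \(f(\cl P)\xi\).  These vectors are dense in~\(\Es\)
  for the graph norms of the powers of~\(P\), and so
  \(\Psi(\varrho_\pi)=\pi\).

  The representations \(\Psi(\varrho\otimes1)\) and
  \(\Psi(\varrho)\otimes1\) agree on the common core spanned by the
  vectors \(\varrho([a,f])\xi\otimes\eta\).  An isometric intertwiner
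  for~\(B\) clearly intertwines the representations of~\(A\).
  Conversely, an isometric intertwiner for~\(A\) intertwines the
  operators~\(\cl P{}^{-1}\), and hence all \(f(\cl P)\).  So it
  intertwines \(\pi(a)f(\cl P)\) and its adjoint, which is
  \(f(\cl P)^*\pi(a^*)\) on~\(\Es\).
\end{proof}

\section{Lie algebroids, flows, and sums of squares}
\label{sec:flows}

Let~\(\La\) be a real Lie algebroid over a compact manifold~\(M\)
without boundary.  Let~\(\Lg\) be its Lie algebra of smooth sections.
We write~\(X(f)\) for the action of \(X\in\Lg\) on \(f\in\Cinf(M)\)
through the anchor.  Let \(A=U(\La)\) be the \(^*\)-algebra generated
by~\(\Cinf(M)\) and elements~\(\hat X\), linear in \(X\in\Lg\), with
the relations
\begin{equation}
  \label{eq:relations}
  \hat X^*=-\hat X,\quad [\hat X,\hat Y]=\widehat{[X,Y]},\quad
  [\hat X,f]=X(f),\quad \widehat{fX}=f\hat X+\tfrac12X(f).
\end{equation}
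Here \(X\mapsto\hat X\) is extended complex linearly.  These are the
relations of Lie derivatives on half-densities.  Subtracting half the
divergence of~\(X\) from~\(\hat X\) identifies~\(A\) with the usual
enveloping algebra.  We filter~\(A\) by the number of
factors~\(\hat X\).  Then~\(\gr A\) is the algebra of fibrewise
polynomial functions on~\(\La^*\), see~\cite{NWX}.

Fix generators \(X_1,\dotsc,X_n\) of the \(\Cinf(M,\RR)\)-module~\(\Lg\).
Then~\(A\) is almost commutative with \(x_i=\sigma(\ii\hat X_i)\),
\(w=c=1\) and \(\Delta=-\sum\hat X_i^2\).  The characters of~\(R\) are
the points of the sphere bundle in~\(\La^*\), so ellipticity has its
usual meaning.  All powers of~\(h\) are dominant.  In particular,
\(\Delta\) is coercive of order~\(2\), and
Theorem~\ref{the:extension} holds for it with \(N=1\).

\subsection{Complete sections}

Fix a representation \((\Es,\pi)\) of~\(A\).  We use the words of
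length at most~\(k\) in the~\(\hat X_i\) to define~\(\nabla_k\).
Since \([A_k,\hat X]\subseteq A_k\),
\[
  \nabla_k\hat X=(\hat X+c_X)\nabla_k
  \qquad\text{for some }c_X\in\MM_p(\Cinf(M)).
\]
We may choose~\(c_X\) linear and continuous in~\(X\) because the
coefficients in \(X=\sum f_iX_i\) may be chosen in this way.  Let
\(\beta_X=c_X+c_X^*\).  As~\(\hat X\) is skew-symmetric,
\begin{align}
  \label{eq:first_order}
  2\Real\ip{\xi}{\hat X\xi}_k&=\ip{\nabla_k\xi}{\beta_X\nabla_k\xi},\\
  \notag
  -\ip{\xi}{\hat X^2\xi}_k
  &=\ip{\hat X\xi}{\hat X\xi}_k-\ip{\beta_X\nabla_k\xi}{\nabla_k\hat X\xi}.
\end{align}
Let \(L=-\sum_{j=1}^m\hat Y_j^2\) with \(Y_j\in\Lg\).  The second
identity gives the following inequality in~\(D\):
\begin{equation}
  \label{eq:energy}
  \Real\ip{\xi}{L\xi}_k\ge
  \tfrac12\sum_j\ip{\hat Y_j\xi}{\hat Y_j\xi}_k-C_k\ip{\xi}{\xi}_k.
\end{equation}

\begin{definition}
  A section \(X\in\Lg\) is \emph{complete} in~\(\pi\) if, for each
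  \(\xi\in\Es\), the equation \(\xi'(t)=\hat X\xi(t)\),
  \(\xi(0)=\xi\), has a solution \(\RR\to\Es\) that is
  \(\mathrm C^1\) in the graph topology.  We call~\(L\)
  \emph{solvable} in~\(\pi\) if, for each~\(k\), the subspace
  \((\lambda+L)\Es\) is dense in~\(\E_k\) for all sufficiently large
  \(\lambda\in\RR\).
\end{definition}

Let~\(X\) be complete.  Equation~\eqref{eq:first_order} and Gronwall's
inequality show that the solution \(\ee^{tX}\xi=\xi(t)\) is unique and
that
\begin{equation}
  \label{eq:growth}
  \norm{\ee^{tX}\xi}_k\le\ee^{\norm{c_X}\abs{t}}\norm{\xi}_k.
\end{equation}
The maps~\(\ee^{tX}\) form a group and extend to unitaries on~\(\E\).
Since~\(M\) is compact, the derivation \([X,\cdot]\) integrates to a
smooth one-parameter group~\(\alpha^X_t\) of automorphisms of
\((\Cinf(M),\Lg)\), and hence of~\(A\); see the appendix
of~\cite{CF}.

\begin{lemma}
  \label{lem:calculus}
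  If~\(X\) is complete, then \(\ee^{tX}a=\alpha_t^X(a)\ee^{tX}\)
  on~\(\Es\) for all \(a\in A\).  If all sections are complete, then
  \((X,\xi)\mapsto\ee^X\xi\) is continuous \(\Lg\times\Es\to\Es\).
  For a smooth curve~\(X_\lambda\) in~\(\Lg\), we then have
  \[
    \frac{\mathrm d}{\mathrm d\lambda}\ee^{X_\lambda}\xi
    =\ee^{X_\lambda}\hat\theta_\lambda\xi
    \qquad\text{with}\qquad
    \theta_\lambda=\int_0^1\alpha_{-t}^{X_\lambda}(X'_\lambda)\dd t\in\Lg.
  \]
\end{lemma}

\begin{proof}
  If~\(a\) is a generator of~\(A\), then \(\alpha^X_t(a)\ee^{tX}\xi\)
  solves the differential equation with initial value~\(a\xi\).  This
  gives the first claim.  The others follow from this,
  from~\eqref{eq:growth}, and from Duhamel's formula
  \(\ee^Y\xi-\ee^X\xi=
  \int_0^1\ee^{(1-t)X}(\hat Y-\hat X)\ee^{tY}\xi\dd t\).
\end{proof}

\begin{proposition}
  \label{pro:complete}
  Let \(Y_1,\dotsc,Y_m\in\Lg\) be arbitrary and \(L=-\sum\hat Y_j^2\).
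  The following are equivalent:
  \begin{enumerate}
  \item \(Y_1,\dotsc,Y_m\) are complete;
  \item \(L\) is solvable;
  \item \(\sum f_jY_j\) is complete for all \(f_j\in\Cinf(M,\RR)\).
  \end{enumerate}
\end{proposition}

\begin{proof}
  Assume~(1).  Let \(Y=Y_j\), \(v(t)=\nabla_k\ee^{tY}\xi\) and
  \(\varphi(t)=\ip{v(t)}{v(t)}\).  Then
  \(\varphi'=\ip{v}{\beta_Yv}\) and
  \(\varphi''=\ip{v}{(c_Y^*\beta_Y+\beta_Yc_Y-Y(\beta_Y))v}\).  So
  \(\norm{\varphi''(t)}\lesssim\norm{\xi}_k^2\) for \(\abs{t}\le1\).
  The parallelogram identity gives
  \[
    \norm{\tfrac12(\ee^{tY}+\ee^{-tY})\xi}_k^2
    \le\norm{\tfrac12(\varphi(t)+\varphi(-t))}
    \le(1+Ct^2)\norm{\xi}_k^2.
  \]
  For small \(\tau>0\), let
  \(F_\tau=\prod_j\frac12(\ee^{\sqrt{2\tau}Y_j}+\ee^{-\sqrt{2\tau}Y_j})\).
  The estimate above and Taylor's formula give, for each~\(k\),
  \[
    \norm{F_\tau\xi}_k\le(1+C'_k\tau)\norm{\xi}_k,\qquad
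    \norm{\tau^{-1}(1-F_\tau)\xi-L\xi}_k\le C'_k\tau\norm{\xi}_{k+4}.
  \]
  Let \(\lambda>C'_{k+4}\) and \(\eta\in\Es\).  A Neumann series gives
  \(\xi_\tau\in\E_{k+4}\) with
  \(\lambda\xi_\tau+\tau^{-1}(1-F_\tau)\xi_\tau=\eta\) and
  \(\norm{\xi_\tau}_{k+4}\le(\lambda-C'_{k+4})^{-1}\norm{\eta}_{k+4}\).
  Then \((\lambda+L)\xi_\tau\to\eta\) in~\(\E_k\) for \(\tau\to0\).
  Since~\(\Es\) is dense in~\(\E_{k+4}\), this proves~(2).

  Assume~(2) and let \(X=\sum f_jY_j\).  By \eqref{eq:first_order}
  and~\eqref{eq:energy}, there are \(\lambda_k\ge0\) with
  \begin{equation}
    \label{eq:viscous}
    \norm{(\lambda+\varepsilon L-\vartheta\hat X)\xi}_k
    \ge(\lambda-\lambda_k)\norm{\xi}_k
    \qquad\text{for }\varepsilon\in[0,1],\ \vartheta\in[-1,1].
  \end{equation}
  Moreover, \eqref{eq:energy} gives
  \(\norm{\hat X\xi}_k^2\lesssim
  \norm{\xi}_k\norm{L\xi}_k+\norm{\xi}_k^2\).  So for fixed
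  \(\varepsilon>0\) and \(\lambda>\lambda_k\), the operators
  in~\eqref{eq:viscous} are bounded and bounded below as maps
  to~\(\E_k\) from the completion of~\(\Es\) in the norm
  \(\norm{\xi}_k+\norm{L\xi}_k\).  They are surjective for
  \(\vartheta=0\) and large~\(\lambda\).  By the method of continuity,
  they are surjective for all \(\vartheta\in[-1,1]\) and
  \(\lambda>\lambda_k\).

  Now let \(\lambda>\lambda_{k+2}\) and \(\eta\in\Es\).  Choose
  \(\xi_\varepsilon\in\Es\) with
  \(\norm{(\lambda+\varepsilon L\mp\hat X)\xi_\varepsilon-\eta}_{k+2}
  \le\varepsilon\).  By~\eqref{eq:viscous}, these vectors stay bounded
  in~\(\E_{k+2}\).  Hence \(\varepsilon L\xi_\varepsilon\to0\)
  in~\(\E_k\) for \(\varepsilon\to0\).  So \((\lambda\mp\hat X)\Es\) is
  dense in~\(\E_k\).  By~\eqref{eq:viscous} for \(\varepsilon=0\) and
  the Lumer--Phillips Theorem, the closure of~\(\hat X\) in~\(\E_k\)
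  generates a strongly continuous group on~\(\E_k\).  The groups for
  different~\(k\) are compatible because their resolvents are.  So
  they preserve \(\Es=\bigcap\E_k\), and~\(X\) is complete.  Thus~(2)
  implies~(3), which trivially implies~(1).
\end{proof}

\begin{lemma}
  \label{lem:solvable}
  If \(L=-\sum\hat Y_j^2\) is solvable, then all powers of~\(L\) act
  self-adjointly.  If~\(L\) acts self-adjointly and
  \(\Es=\bigcap\dom\cl L{}^n\), then~\(L\) is solvable.
\end{lemma}

\begin{proof}
  Let~\(L\) be solvable and \(n\ge1\).  Choose \(\lambda\ge1\) such
  that \(\lambda+L\colon\E_{k+2}\to\E_k\) has dense range for
  \(k=0,2,\dotsc,2n-2\).  Then \((\lambda+L)^n\Es\) is dense
  in~\(\E\), and \(\norm{(\lambda+L)^n\xi}\ge\norm{\xi}\).
  So~\(L^n\) acts self-adjointly by Lemma~\ref{lem:one_operator}.  In
  the second statement, \(\lambda+L\) is bijective on~\(\Es\) for
  \(\lambda>0\).
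\end{proof}

\subsection{H\"ormander's condition}

Sections \(Y_1,\dotsc,Y_m\) satisfy \emph{H\"ormander's
condition}~\cite{Hormander} if they and their iterated brackets span
each fibre of~\(\La\).

\begin{theorem}
  \label{the:Hormander}
  Let \(Y_1,\dotsc,Y_m\in\Lg\) satisfy H\"ormander's condition and let
  \(L=-\sum\hat Y_j^2\).  The following are equivalent for a
  representation \((\Es,\pi)\) of~\(U(\La)\) on a Hilbert module:
  \begin{enumerate}
  \item \(\pi\) is integrable;
  \item all \(X\in\Lg\) are complete;
  \item \(Y_1,\dotsc,Y_m\) are complete;
  \item \(L\) acts self-adjointly and \(\Es=\bigcap_n\dom\cl L{}^n\).
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:solvable} and Theorem~\ref{the:independent},
  \(\pi\) is integrable if and only if~\(\Delta\) is solvable.  So (1)
  and~(2) are equivalent by Proposition~\ref{pro:complete}.  The same
  lemma and proposition show that~(4) implies~(3).

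  Assume~(3).  The complete sections form a
  \(\Cinf(M,\RR)\)-submodule \(\mathfrak c\subseteq\Lg\) by
  Proposition~\ref{pro:complete}.  If \(X,Y\in\mathfrak c\), then
  \(\alpha_t^X(Y)\in\mathfrak c\) by Lemma~\ref{lem:calculus}.
  Differentiating at \(t=0\), we see that the closure
  of~\(\mathfrak c\) in the \(\Cinf\)-topology is a Lie subalgebra.
  So this closure spans each fibre of~\(\La\).  The fibres have finite
  dimension, so~\(\mathfrak c\) spans them as well.  A partition of
  unity gives \(\mathfrak c=\Lg\).  Thus~(3) implies~(2).

  It remains to deduce~(4) from (1) and~(2).  By
  Proposition~\ref{pro:complete} and Lemma~\ref{lem:solvable}, \(L\)
  is solvable and all its powers act self-adjointly.  So it suffices
  to show that these powers generate the graph topology.  We adapt
  Kohn's proof~\cite{Kohn} of H\"ormander's theorem.

  Let \(\Lambda=(1+\cl\Delta)^{1/2}\).  All complex powers
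  of~\(\Lambda\) preserve~\(\Es\).  The norms \(\norm{\xi}_k\) and
  \(\norm{\Lambda^k\xi}\) are equal for \(k\le1\) and equivalent for
  \(k\ge2\) by Lemma~\ref{lem:Garding}.  For \(\nu\ge1\), let
  \(J=(1+\nu^{-2}\cl\Delta)^{-1}\).  Then
  \([\hat X,J]=\nu^{-2}J[\Delta,\hat X]J\) on~\(\Es\), and
  \([\Delta,\hat X]\in A_2\).  Hence, uniformly in~\(\nu\),
  \begin{equation}
    \label{eq:mollifier}
    \norm{J\xi}_j\lesssim\nu^j\norm{\xi},\qquad
    \norm{[\hat X,J]\xi}_j\lesssim\nu^j\norm{\xi}
    \qquad\text{for }j=0,1,2.
  \end{equation}
  Let \(\abs{\xi}=\norm{\xi}+\sum\norm{\hat Y_j\xi}\).  Then
  \(\abs{J\xi}\lesssim\abs{\xi}\).  Let~\(\mathfrak h\) consist of
  those \(X\in\Lg\) for which there are \(\varepsilon\in(0,1]\) and
  \(q\in\NN\) with
  \[
    \norm{\hat XJ^q\xi}\lesssim\nu^{1-\varepsilon}\abs{\xi}
    \qquad\text{uniformly in }\nu.
  \]
  This estimate survives when~\(q\) is increased.  So~\(\mathfrak h\)
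  is a submodule, and it contains the~\(Y_j\).  Let~\(X\) be as above,
  \(Y=Y_j\), \(Z=[X,Y]\) and \(\eta=J^{q+1}\xi\).  Then
  \[
    \norm{\hat Z\eta}^2\le
    \norm{\hat Y\eta}\norm{\hat X\hat Z\eta}
    +\norm{\hat X\eta}\norm{\hat Y\hat Z\eta}.
  \]
  Using~\eqref{eq:mollifier}, we estimate
  \[
    \norm{\hat X\hat Z\eta}\lesssim\norm{\hat X\eta}_1+\norm{\eta}_1
    \lesssim\nu\norm{\hat XJ^q\xi}+\nu\norm{\xi}
    \lesssim\nu^{2-\varepsilon}\abs{\xi}.
  \]
  Likewise, \(\norm{\hat Y\hat Z\eta}\lesssim\nu\abs{\xi}\).  So
  \(\norm{\hat Z\eta}^2\lesssim\nu^{2-\varepsilon}\abs{\xi}^2\), and
  \(Z\in\mathfrak h\).  H\"ormander's condition now gives
  \(\mathfrak h=\Lg\).  Thus
  \(\norm{\Lambda J^q\xi}\lesssim\nu^{1-\varepsilon}\abs{\xi}\) for
  some \(\varepsilon\) and~\(q\).  Let \(0<\delta<\varepsilon\).  As a
  function of \(\Lambda\ge1\), the integral
  \(\int_1^\infty\nu^{\delta-2}\Lambda J^q\dd\nu\) is bounded below by
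  a positive multiple of~\(\Lambda^\delta\), as one sees from the
  interval \(\Lambda\le\nu\le2\Lambda\).  Therefore,
  \(\norm{\Lambda^\delta\xi}\lesssim\abs{\xi}\).

  Fix \(k\ge1\) and apply this to \(\xi\) and~\(\Lambda^{2k}\xi\).  For
  large~\(\lambda\), \eqref{eq:energy} gives
  \(\abs{\Lambda^{2k}\xi}\lesssim
  \norm{\xi}_{2k}+\sum\norm{\hat Y_j\xi}_{2k}
  \lesssim\norm{(\lambda+L)\xi}_{2k}\), and similarly
  \(\abs{\xi}\lesssim\norm{(\lambda+L)\xi}\).  So
  \begin{equation}
    \label{eq:subelliptic}
    \norm{\Lambda^{t+\delta}\xi}\lesssim\norm{\Lambda^t(\lambda+L)\xi}
  \end{equation}
  for \(t=0\) and \(t=2k\).  Let \(K=(\lambda+\cl L)^{-1}\).
  Since~\(L\) is solvable, we may take~\(\lambda\) so large that
  \((\lambda+L)\Es\) is dense in~\(\E_{2k}\).  Then
  \(\Lambda^{t+\delta}K\Lambda^{-t}\) is everywhere defined and
  bounded for \(t=0,2k\).  Apply the Three Lines Theorem to the
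  \(D\)-valued function
  \(z\mapsto\ip{\Lambda^{\bar z+\delta}\zeta}{K\Lambda^{-z}\eta}\) for
  \(\zeta,\eta\in\Es\).  This gives~\eqref{eq:subelliptic} for all
  \(t\in[0,2k]\).  We may choose \(\delta=2k/N\) with \(N\in\NN\).
  Iteration gives
  \(\norm{\xi}_{2k}\lesssim\norm{(\lambda+L)^N\xi}\), as desired.
\end{proof}

\section{From Lie algebroids to Lie groupoids}
\label{sec:groupoids}

Let~\(G\) be a second countable Lie groupoid over the compact
manifold~\(M\), with source and range maps~\(s,r\).  The arrow space
need not be Hausdorff.  We assume that the source fibres
\(G_x=s^{-1}(x)\) are connected and simply connected.  Let~\(\La\) be
the Lie algebroid of~\(G\).  We identify~\(\Lg\) with the Lie algebra
of right invariant vector fields tangent to the source fibres.

\subsection{Differentiation}

Fix smooth, positive, right invariant densities~\(\mathrm dg\) on the
source fibres.  We use them to identify functions on~\(G\) with
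half-densities along these fibres.  Let \(\Ccinf(G)\) be the linear
span of the spaces \(\Ccinf(W)\) for Hausdorff open \(W\subseteq G\),
with functions extended by zero.  Define
\(\mathrm C_{\mathrm c}(G)\) similarly.  These are \(^*\)-algebras for
\[
  (f*f')(g)=\int_{G_{s(g)}}f(gh^{-1})f'(h)\dd h,\qquad
  f^*(g)=\cl{f(g^{-1})}.
\]
They embed densely into the full groupoid
\(\Cst\)-algebra~\(\Cst(G)\).  We need the following consequence of
Renault's Disintegration Theorem~\cite{Renault}; see~\cite{MW} for a
proof that covers non-Hausdorff groupoids.  A \(^*\)-homomorphism~\(T\)
from \(\mathrm C_{\mathrm c}(G)\) to a \(\Cst\)-algebra extends
to~\(\Cst(G)\) if, for each compact \(K\subseteq G\),
\begin{equation}
  \label{eq:ilt}
  \norm{T(f)}\le C_K\norm{f}_\infty
  \qquad\text{for all }f\text{ that vanish outside }K.
\end{equation}

The algebra \(A=U(\La)\) acts on \(\Ccinf(G)\).  Functions on~\(M\)
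act through~\(r\), and~\(\hat X\) acts as the Lie derivative of
half-densities.  This identifies~\(A\) with the algebra of right
invariant differential operators~\cite{NWX}.  We have
\(a(f*f')=(af)*f'\) and \((af)^**f'=f^**(a^*f')\).  So we get a
representation~\(\mu\) of~\(A\) on the Hilbert module~\(\Cst(G)\),
with the right ideal generated by \(\Ccinf(G)\) as a core.  For a
nondegenerate representation~\(\varrho\) of~\(\Cst(G)\) on~\(\E\), let
\(\mathrm d\varrho=\mu\otimes_\varrho1\).  This is the closure of the
representation
\[
  a\cdot\varrho(f)\xi=\varrho(af)\xi
  \qquad\text{for }a\in A,\ f\in\Ccinf(G),\ \xi\in\E.
\]

For \(X\in\Lg\), let \(b_X\colon G\to G\) be the flow of~\(X\) at
time~\(-1\).  It exists because~\(M\) is compact.  It preserves the
source fibres and commutes with right translations.  Write
\(b_X\cdot f\) for the push-forward of the half-density~\(f\).  The
curve \(b_{tX}\cdot f\) solves \(\xi'=\hat X\xi\) in the graph
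topology of~\(\mu\).  The estimate~\eqref{eq:growth} extends the
existence of solutions from the core to the whole domain.  So all
sections are complete, and~\(\mu\) is integrable by
Theorem~\ref{the:Hormander}.  The same argument shows
that~\(\mathrm d\varrho\) is integrable, with
\begin{equation}
  \label{eq:derived_flow}
  \ee^X\varrho(f)\xi=\varrho(b_X\cdot f)\xi.
\end{equation}

Now let \((\Es,\pi)\) be any integrable representation on a Hilbert
module~\(\E\).  We are going to construct a representation~\(T\)
of~\(\Cst(G)\) with \(\mathrm dT=\pi\).  For a \emph{word}
\(\omega=(Z_N,\dotsc,Z_1)\) with letters in~\(\Lg\), let
\[
  b_\omega=b_{Z_N}\circ\dotsb\circ b_{Z_1},\qquad
  U_\omega=\ee^{Z_N}\dotsm\ee^{Z_1}.
\]
For a smooth family of words~\(\omega_\lambda\) of fixed length,
Lemma~\ref{lem:calculus} gives
\begin{equation}
  \label{eq:word_derivative}
  \frac{\mathrm d}{\mathrm d\lambda}U_{\omega_\lambda}\xi
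  =U_{\omega_\lambda}\hat\theta_\lambda\xi
  \qquad\text{for }\xi\in\Es.
\end{equation}
The smooth curve~\(\theta_\lambda\) in~\(\Lg\) does not depend
on~\(\pi\).  This lets us compare~\(\pi\) with~\(\mu\), where
\(U_\omega f=b_\omega\cdot f\).

\subsection{Integration near the units}

For \(t\in\RR^n\), let \(X_t=\sum t_iX_i\), \(b_t=b_{X_t}\) and
\(U_t=\ee^{X_t}\).  Write \(\partial_i=\partial/\partial t_i\) and
\(\partial_iU_t=U_t\hat\theta_i(t)\) as
in~\eqref{eq:word_derivative}.  Then \(\theta_i(0)=X_i\).  Define
\[
  \Phi\colon\RR^n\times M\to G,\qquad \Phi(t,x)=b_t(1_x).
\]
Then \(s(\Phi(t,x))=x\) and \(b_t(g)=\Phi(t,r(g))g\).  For
\(\pi=\mu\), the formula for \(\partial_iU_t\) says that
\(\partial_i\Phi(t,x)=-\mathrm db_t\bigl(\theta_i(t)(x)\bigr)\).
So~\(\Phi\) is a submersion at~\((t,x)\) if and only if the vectors
\(\theta_i(t)(x)\) span~\(\La_x\).  The kernel of~\(\mathrm d\Phi\)
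consists of those \(\sum v_i\partial_i\) with
\(\sum v_i\theta_i(t)(x)=0\).

Let \(F\subseteq\RR^n\times M\) be this kernel at \(t=0\), a vector
bundle over~\(M\).  Let~\(p_x\) be the orthogonal projection
onto~\(F_x\).  The map \((t,x)\mapsto(\Phi(t,x),p_xt)\in s^*F\) is a
local diffeomorphism near \(\{0\}\times M\).  Its value
determines~\(x\), and~\(M\) is compact.  So it is an open embedding
near \(\{0\}\times M\).  Hence there are open neighbourhoods~\(\Omega\)
of \(\{0\}\times M\) and~\(V\) of the units in~\(G\) such that this map
identifies~\(\Omega\) with a bundle of open balls in~\(s^*F|_V\).  The
zero section gives a smooth map \(\tau\colon V\to\RR^n\) with
\[
  \Phi(\tau(g),s(g))=g,\qquad \tau(1_x)=0.
\]
In particular, \(V\) is Hausdorff.  Fix \(\varepsilon>0\) with
\(\{\abs{t}<\varepsilon\}\times M\subseteq\Omega\), and let
\(V'\subseteq V\) be the image of this set under~\(\Phi\).

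For \(\varphi\in\Ccinf(\Omega)\), let \(\varphi_t=\varphi(t,\cdot)\)
and
\[
  I_\pi(\varphi)=\int_{\RR^n}U_t\,\pi(\varphi_t)\dd t\in\BB(\E).
\]
On vectors in~\(\Es\), the integral converges in the graph topology.
Let \(J(t,x)>0\) be the square root of the Jacobian of
\(b_t\colon G_x\to G_x\) at~\(1_x\).  Define
\(\kappa(\varphi)\in\Ccinf(V)\) by integration over the fibres
of~\(\Phi\):
\[
  \kappa(\varphi)\dd g=\Phi_*(J\varphi\dd t)\qquad\text{on each }G_x.
\]
For \(f\in\Ccinf(G)\) and \(\psi\in\Ccinf(G_x)\), right invariance
gives
\begin{align*}
  \int_{G_x}\psi\cdot I_\mu(\varphi)f\dd g
  &=\int_{G_x}\int_{\RR^n}\psi\bigl(\Phi(t,r(h))h\bigr)\,
    (J\varphi)(t,r(h))\,f(h)\dd t\dd h\\
  &=\int_{G_x}\psi\cdot(\kappa(\varphi)*f)\dd g.
\end{align*}
Thus \(I_\mu(\varphi)\) is left convolution by~\(\kappa(\varphi)\).

\begin{lemma}
  \label{lem:local}
  There is a unique linear map \(T_0\colon\Ccinf(V)\to\BB(\E)\) with
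  \(T_0\circ\kappa=I_\pi\).  It satisfies~\eqref{eq:ilt} for compact
  \(K\subseteq V\).  The operators \(T_0(f)\) preserve~\(\Es\), and
  \(aT_0(f)\xi=T_0(af)\xi\) for \(a\in A\), \(\xi\in\Es\).
\end{lemma}

\begin{proof}
  For \(v=(v_i)\in\Ccinf(\Omega)^n\), let
  \[
    \theta(v)_t=\sum_i(v_i)_t\,\theta_i(t)\in\Lg\otimes\CC,\qquad
    \delta v=\sum_i\bigl(\partial_iv_i+\tfrac12\theta_i(v_i)\bigr)
    \in\Ccinf(\Omega),
  \]
  where~\(\theta_i\) differentiates in the variable \(x\in M\).  The
  integral of \(\sum\partial_i(U_t\pi((v_i)_t)\xi)\) vanishes.
  By~\eqref{eq:relations}, this means that
  \begin{equation}
    \label{eq:parts}
    I_\pi(\delta v)\xi=-\int U_t\,\widehat{\theta(v)_t}\,\xi\dd t
    \qquad\text{for }\xi\in\Es.
  \end{equation}

  Call~\(v\) vertical if \(\theta(v)=0\), that is, if
  \(\sum v_i\partial_i\) is tangent to the fibres of~\(\Phi\).  Then
  \(I_\pi(\delta v)=0\).  For \(\pi=\mu\), this says
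  \(\kappa(\delta v)=0\).  The fibre integral of a vertical divergence
  vanishes as well.  So~\(\kappa\) annihilates
  \(e(v)=\delta v-J^{-1}\sum\partial_i(Jv_i)\) for vertical~\(v\).
  Since \(\theta(v)=0\), we have \(e(\psi v)=\psi e(v)\) for all
  \(\psi\in\Cinf(\Omega)\).  Taking \(\psi=\cl{e(v)}\) gives
  \(\kappa(\abs{e(v)}^2)=0\), so that \(e(v)=0\).

  Now let \(\kappa(\varphi)=0\).  The fibres of
  \(\Phi\colon\Omega\to V\) are balls.  By the fibrewise Poincar\'e
  Lemma with compact supports, \(J\varphi=\sum\partial_i(Jv_i)\) for
  some vertical \(v\in\Ccinf(\Omega)^n\).  Then \(\varphi=\delta v\)
  and \(I_\pi(\varphi)=0\).  So~\(I_\pi\) factors through~\(\kappa\).
  The map~\(\kappa\) has a right inverse
  \(f\mapsto\chi\cdot(f\circ\Phi)\), where \(\chi\in\Cinf(\Omega)\) is
  suitably normalised and has proper support over~\(V\).  This gives
  the existence and uniqueness of~\(T_0\) and~\eqref{eq:ilt}.

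  It suffices to prove the last claim for generators~\(a\) of~\(A\).
  Let \(a_t=\alpha^{X_t}_{-1}(a)\), so that \(aU_t=U_ta_t\).  If
  \(a\in\Cinf(M)\), let \(\varphi'_t=a_t\varphi_t\).  If \(a=\hat Y\),
  then \(a_t=\hat Y_t\) with \(Y_t\in\Lg\).  Since~\(\Phi\) is a
  submersion on~\(\Omega\), there is \(v\in\Ccinf(\Omega)^n\) with
  \(\theta(v)_t=\varphi_tY_t\).  In this case, let
  \(\varphi'_t=\frac12Y_t(\varphi_t)-(\delta v)_t\).  By
  \eqref{eq:relations} and~\eqref{eq:parts}, we have
  \(aI_\pi(\varphi)\xi=I_\pi(\varphi')\xi\) in both cases.
  And~\(\varphi'\) does not depend on~\(\pi\).  Taking \(\pi=\mu\)
  shows \(\kappa(\varphi')=a\kappa(\varphi)\), which finishes the
  proof.
\end{proof}

\subsection{Monodromy}

For a word~\(\omega\), define
\[
  T_\omega\colon\Ccinf(b_\omega V)\to\BB(\E),\qquad
  T_\omega(f)=U_\omega T_0(b_\omega^{-1}\cdot f).
\]
Two such maps \emph{agree near} \(g\in G\) if they agree on
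\(\Ccinf(W)\) for some open neighbourhood~\(W\) of~\(g\).

\begin{lemma}
  \label{lem:homotopy}
  Let \((\omega_\lambda)_{\lambda\in[0,1]}\) be a smooth family of
  words and let \(g\in b_{\omega_\lambda}V\) for all~\(\lambda\).  Then
  \(T_{\omega_0}\) and~\(T_{\omega_1}\) agree near~\(g\).
\end{lemma}

\begin{proof}
  By compactness, \(g\) has an open neighbourhood~\(W\) with
  \(b_{\omega_\lambda}^{-1}W\subseteq V\) for all~\(\lambda\).  Let
  \(f\in\Ccinf(W)\).  Then \(f_\lambda=b_{\omega_\lambda}^{-1}\cdot f\)
  is a smooth curve in \(\Ccinf(V)\).
  Equation~\eqref{eq:word_derivative} for~\(\mu\) gives
  \(f'_\lambda=-\hat\theta_\lambda f_\lambda\).  Let \(\xi\in\Es\).  By
  Lemma~\ref{lem:local}, the curve \(T_0(f_\lambda)\xi\) is
  \(\mathrm C^1\) in the graph topology, and
  \[
    \frac{\mathrm d}{\mathrm d\lambda}T_{\omega_\lambda}(f)\xi
    =U_{\omega_\lambda}\bigl(\hat\theta_\lambda T_0(f_\lambda)\xi
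    -T_0(\hat\theta_\lambda f_\lambda)\xi\bigr)=0.\qedhere
  \]
\end{proof}

The next lemma is the only place where we use that the source fibres
are simply connected.

\begin{lemma}
  \label{lem:monodromy}
  For any words \(\omega,\omega'\), the maps \(T_\omega\)
  and~\(T_{\omega'}\) agree near each point of
  \(b_\omega V'\cap b_{\omega'}V'\).
\end{lemma}

\begin{proof}
  Let~\(g\) be such a point and \(x=s(g)\).  Write
  \(g=b_\omega b_t(1_x)\) with \(\abs{t}<\varepsilon\).
  Lemma~\ref{lem:homotopy} applies to the words
  \((\omega,\lambda X_t)\) because \(b_{(1-\lambda)t}(1_x)\in V\).  So
  we may assume \(b_\omega(1_x)=g\), and likewise
  \(b_{\omega'}(1_x)=g\).  Multiplying on the left by the inverse word
  of~\(\omega'\), we reduce to the following claim: if
  \(b_\omega(1_x)=1_x\), then \(T_\omega\) and~\(T_0\) agree
  near~\(1_x\).

  The flow lines of the letters of~\(\omega\), traversed in equal
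  times, form a loop \(\gamma_0\colon[0,1]\to G_x\) based at~\(1_x\).
  Choose a homotopy~\(\gamma_\lambda\) of based loops from~\(\gamma_0\)
  to the constant loop~\(\gamma_1\).  Replacing each letter~\(Z\) by
  \(l\)~copies of~\(Z/l\) changes neither \(b_\omega\)
  nor~\(U_\omega\).  Write the new word as \((Z_N,\dotsc,Z_1)\), and let
  \[
    g_j^\lambda=\gamma_\lambda(j/N),\qquad
    h_j^\lambda=g_j^\lambda\cdot
    b_{(1-\lambda)Z_j}(g_{j-1}^\lambda)^{-1}.
  \]
  For large~\(l\), the letters~\(Z_j\) are small, and \(g_j^\lambda\)
  and~\(g_{j-1}^\lambda\) are uniformly close in a compact subset
  of~\(G_x\).  Then all~\(h_j^\lambda\) belong to~\(V\).  This remains
  so if we replace the paths \(\lambda\mapsto g_j^\lambda\) for
  \(0<j<N\) by nearby smooth paths with the same end points.

  Form~\(\omega_\lambda\) by replacing each letter~\(Z_j\) with the two
  letters \(\bigl(X_{\tau(h_j^\lambda)},(1-\lambda)Z_j\bigr)\).  This
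  pair moves \(g_{j-1}^\lambda\) to~\(g_j^\lambda\).  So
  \(b_{\omega_\lambda}(1_x)=1_x\) for all~\(\lambda\).  The arrows
  \(h_j^0\) and~\(h_j^1\) are units.  Hence~\(\omega_0\) is our word
  with zeros inserted, and~\(\omega_1\) consists of zeros only.
  Lemma~\ref{lem:homotopy} proves the claim.
\end{proof}

\subsection{The integration theorem}

\begin{theorem}
  \label{the:groupoid}
  Let~\(G\) be a second countable, possibly non-Hausdorff Lie groupoid
  with compact base, with connected, simply connected source fibres,
  and with Lie algebroid~\(\La\).  For each Hilbert module~\(\E\), the
  map \(\varrho\mapsto\mathrm d\varrho\) is a bijection from the
  nondegenerate representations of~\(\Cst(G)\) on~\(\E\) to the
  integrable representations of~\(U(\La)\) on~\(\E\).  These
  bijections make~\(\Cst(G)\) a \(\Cst\)-hull, so that
  \(\Cst(U(\La))\cong\Cst(G)\).
\end{theorem}

\begin{proof}
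  Let~\(\pi\) be integrable.  The orbits of the maps~\(b_\omega\) in a
  source fibre are open, and the source fibres are connected.  So the
  Hausdorff open sets~\(b_\omega V'\) cover~\(G\).  For a bounded
  linear functional~\(\ell\) on~\(\BB(\E)\), the map
  \(\ell\circ T_\omega\) is integration against a complex Radon measure
  on~\(b_\omega V'\) by Lemma~\ref{lem:local}.  These measures agree
  on overlaps by Lemma~\ref{lem:monodromy}.  On a finite union of
  compact subsets of the sets~\(b_\omega V'\), they therefore glue to
  a Borel measure~\(m_\ell\) of total variation at most
  \(C\norm{\ell}\).  Write \(f\in\Ccinf(G)\) as a finite sum of
  functions \(f_j\in\Ccinf(b_{\omega_j}V')\), and let
  \(T(f)=\sum T_{\omega_j}(f_j)\).  Then
  \(\ell(T(f))=\int f\dd m_\ell\).  So~\(T(f)\) depends only on the
  function~\(f\), and~\(T\) extends to \(\mathrm C_{\mathrm c}(G)\) and
  satisfies~\eqref{eq:ilt}.  By construction and by Lemmas
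  \ref{lem:calculus} and~\ref{lem:local},
  \begin{equation}
    \label{eq:T_equivariant}
    T(b_\omega\cdot f)=U_\omega T(f),\qquad T(af)\xi=aT(f)\xi
  \end{equation}
  for \(f\in\Ccinf(G)\), \(a\in A\), \(\xi\in\Es\).

  If~\(\varphi\) depends only on~\(t\) and runs through a Dirac
  sequence, then \(T(\kappa(\varphi))\xi=I_\pi(\varphi)\xi\) converges
  to~\(\xi\) in the graph topology for each \(\xi\in\Es\).  So
  \(T(\Ccinf(G))\Es\) is a core for~\(\pi\).  In particular, it is
  dense in~\(\E\).

  The functions \(f=b_\omega\cdot\kappa(\varphi)\) span \(\Ccinf(G)\).
  For such~\(f\), we have \(T(f)=U_\omega I_\pi(\varphi)\).  The same
  formula for~\(\mu\) describes left convolution by~\(f\).  So for
  \(f'\in\Ccinf(G)\),
  \[
    f*f'=\int(b_\omega b_t)\cdot(\varphi_tf')\dd t,\qquad
    f^**f'=\int\bar\varphi_t\,\bigl((b_\omega b_t)^{-1}\cdot f'\bigr)\dd t.
  \]
  The Riemann sums converge uniformly and vanish outside a fixed
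  compact set.  Hence \eqref{eq:ilt} and~\eqref{eq:T_equivariant} give
  \(T(f*f')=T(f)T(f')\) and \(T(f^**f')=T(f)^*T(f')\).  Since
  \(T(\Ccinf(G))\E\) is dense, \(T(f^*)=T(f)^*\) follows.  By
  continuity, \(T\) is a \(^*\)-homomorphism on
  \(\mathrm C_{\mathrm c}(G)\).  So it extends to a nondegenerate
  representation of~\(\Cst(G)\).  The subspace \(T(\Ccinf(G))\Es\) is a
  core for~\(\mathrm dT\) as well because the operators~\(T(af)\) are
  bounded.  Thus~\eqref{eq:T_equivariant} gives \(\mathrm dT=\pi\).

  If \(\pi=\mathrm d\varrho\), then~\eqref{eq:derived_flow} gives
  \(T(f)\varrho(f')=\varrho(f*f')\), so that \(T=\varrho\).  Hence
  \(\varrho\mapsto\mathrm d\varrho\) is bijective.  It commutes with
  interior tensor products because it is itself a tensor product
  with~\(\mu\).  An isometric intertwiner for~\(\Cst(G)\) is clearly
  one for~\(A\).  An isometric intertwiner for~\(A\) maps solutions of
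  \(\xi'=\hat X\xi\) to solutions.  So it intertwines all~\(U_\omega\)
  and hence all~\(T(f)\).
\end{proof}

Together with Theorems \ref{the:independent}, \ref{the:extension}
and~\ref{the:Hormander}, this gives Nelson's theorem for Lie
groupoids.

\begin{corollary}
  \label{cor:Nelson}
  Let~\(G\) be as in Theorem~\textup{\ref{the:groupoid}}.  Let
  \(P\in U(\La)\) be symmetric and elliptic, and let~\(L\) be a sum of
  squares as in Theorem~\textup{\ref{the:Hormander}}.  The following
  are equivalent for a representation \((\Es,\pi)\) of~\(U(\La)\) on a
  Hilbert module:
  \begin{enumerate}
  \item \(\pi=\mathrm d\varrho\) for a representation~\(\varrho\)
    of~\(\Cst(G)\);
  \item all powers of~\(P\) act self-adjointly;
  \item \(L\) acts self-adjointly and \(\Es=\bigcap_n\dom\cl L{}^n\).
  \end{enumerate}
  If only the Laplacian~\(\Delta\), or only the power~\(P^N\) in
  Theorem~\textup{\ref{the:extension}}, is assumed to act
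  self-adjointly, then there is a unique representation~\(\varrho\)
  of~\(\Cst(G)\) on the same Hilbert module such
  that~\(\mathrm d\varrho\) extends~\(\pi\).
\end{corollary}

\section{Examples and a counterexample}
\label{sec:examples}

\begin{example}
  Let~\(M\) be a point.  Then~\(G\) is a simply connected Lie group,
  and Corollary~\ref{cor:Nelson} contains the theorems of Nelson and
  Pierrot.  It allows any symmetric elliptic element of the enveloping
  algebra, whether or not its symbol is a sum of squares.  The Weyl
  algebra is a quotient of the enveloping algebra of the Heisenberg
  Lie algebra.  So its integrable representations on Hilbert spaces
  are the multiples of the Schr\"odinger representation.  By
  Theorem~\ref{the:independent}, these are detected by any symmetric
  element of positive order whose leading form has no real zeros
  except~\(0\).
\end{example}

\begin{example}
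  Let~\(\La\) be the tangent bundle of a foliation of a compact
  manifold~\(M\).  Then \(U(\La)\) is the algebra of leafwise
  differential operators.  Its \(\Cst\)-hull is the full
  \(\Cst\)-algebra of the monodromy groupoid, which may be
  non-Hausdorff.  If there is a single leaf, we get the algebra of all
  differential operators on~\(M\), and the \(\Cst\)-hull is
  \(\mathbb K(L^2M)\otimes\Cst(\pi_1M)\).
\end{example}

The last statement in Corollary~\ref{cor:Nelson} fails with~\(L\) in
place of~\(\Delta\).  We show this by a variant of Nelson's example of
a non-integrable representation of~\(\RR^2\) in~\cite{Nelson}.

\begin{proposition}
  \label{pro:counterexample}
  There are a \(5\)-dimensional nilpotent Lie algebra with two
  generators \(Y_1,Y_2\) and a representation of it on a Hilbert
  space, such that \(L=-Y_1^2-Y_2^2\) is essentially self-adjoint and
  the representation has no integrable extension on this Hilbert
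  space.
\end{proposition}

\begin{proof}
  The vector fields \(Y_1=\partial_x\) and \(Y_2=x^3\partial_y\)
  on~\(\RR^2\) generate the nilpotent Lie algebra spanned
  by~\(\partial_x\) and \(x^j\partial_y\) for \(0\le j\le3\).  Let it
  act on the compactly supported smooth sections of the flat Hermitian
  line bundle over \(\RR^2\setminus\{0\}\) with holonomy~\(-1\), and
  take the closure in~\(L^2\).

  The sections supported away from the \(x\)-axis form a dense
  subspace that is invariant under horizontal parallel translation.
  So~\(\partial_x\) is essentially skew-adjoint and generates these
  translations.  Likewise, \(\partial_y\) generates the vertical
  parallel translations.  The two groups do not commute because of the
  holonomy.  Since \([\partial_x,\partial_y]=0\), there is no
  integrable extension.

  Let~\(u\) be an \(L^2\)-section orthogonal to the range of \(1+L\).
  We must show \(u=0\).  By H\"ormander's theorem, \(u\) is smooth.
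  The function \(u_\delta=(\abs{u}^2+\delta^2)^{1/2}\) satisfies
  \(Lu_\delta\le\Real(\bar u\,Lu)/u_\delta=-\abs{u}^2/u_\delta\).  So
  \((1+L)\abs{u}\le0\) as a distribution on \(\RR^2\setminus\{0\}\).

  Let \(0\le\psi\in\Ccinf(\RR^2)\).  Let \(\varphi=(1+L)^{-1}\psi\) for
  the Friedrichs extension of the scalar operator~\(L\)
  on~\(L^2(\RR^2)\).  This comes from a Dirichlet form, so
  \(\varphi\ge0\).  Moreover, \(\varphi\) is smooth and
  \(Y_j\varphi\in L^2\).  Choose \(\chi\in\Ccinf(\RR^2)\) with
  \(0\le\chi\le1\) and \(\chi=1\) near~\(0\), and let
  \(\chi_\varepsilon(x,y)=\chi(x/\varepsilon,y/\varepsilon^4)\).  Then
  \(Y_j\chi_\varepsilon=O(\varepsilon^{-1})\) and
  \(L\chi_\varepsilon=O(\varepsilon^{-2})\) uniformly, and the support
  of~\(\chi_\varepsilon\) has area \(O(\varepsilon^5)\).  Thus
  \(\norm{L(\chi_\varepsilon\varphi)}_2=O(\varepsilon^{1/2})\) for
  \(\varepsilon\to0\).  So the nonnegative test functions
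  \(\varphi_\varepsilon=\chi_{1/\varepsilon}(1-\chi_\varepsilon)\varphi\)
  on \(\RR^2\setminus\{0\}\) satisfy
  \((1+L)\varphi_\varepsilon\to\psi\) in~\(L^2\).  Therefore,
  \(\int\abs{u}\psi\le0\).  As~\(\psi\) was arbitrary, \(u=0\).
\end{proof}

\end{document}
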